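# Tight bounds for random-order online facility location

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal competitive ratio of random-order online facility location with equal opening costs on an arbitrary set of sites: it is exactly 3. For arbitrary opening costs, the optimal ratio tends to 3 as the optimal clusters become large. In the classical model, where every point is a site, it tends to 2 in the same limit. We also show that 2 is unattainable on general classical instances.

## 1. Introduction

The algorithm knows a metric $d$, a finite set of sites $y$ with opening costs $f_y>0$, and the number $n$ of requests. An adversary fixes the requests, which arrive in uniformly random order. Each request must be connected to an open facility on arrival, and all decisions are irrevocable. The cost is the sum of the opening costs and connection distances. In the *classical* model, every point is a site and all opening costs are equal.

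**Previous results.** Meyerson [M] introduced the problem and proved ratios 8 for the classical model and 33 for arbitrary costs. For the classical model, Kaplan, Naori and Raz [KNR] proved an upper bound of 3 and a lower bound of 2, and Huang and Jiang [HJ] improved the upper bound to 2.42.

Peng and Tang [PT] obtained 4.2674 for arbitrary costs. For equal costs on prescribed sites they obtained 3.2805, improving the ratio 8 of [LMWX]. They also proved the following lower bound.

> **[PT, Theorem 5.1 and Lemma 5.3].** For every $n\ge2$ and every randomized online algorithm, there is an equal-cost instance with $n$ requests, whose optimum opens one facility, on which $\mathbb E[\mathrm{ALG}]\ge\frac{3n}{n+3}\mathrm{OPT}$.

These are the best bounds I know. I could not consult work later than [PT]. They leave the optimal ratio open in all three models.

**New results.**

**Theorem 1.** For equal opening costs on any set of sites, there is a randomized polynomial-time algorithm with $\mathbb E[\mathrm{ALG}]\le3\,\mathrm{OPT}$ on every instance. Hence the optimal competitive ratio is exactly 3.

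For the next theorem, consider any offline solution with opening cost $F$ and connection cost $R$. Let $a'_u$ be the distance from request $u$ to the nearest site costing no more than the facility that serves $u$. Put $R'=\sum_u a'_u$. Then $R'\le R$, and $R'=0$ in the classical model.

**Theorem 2.** For arbitrary opening costs and every $\varepsilon\in(0,1]$, there are $K=\mathrm{poly}(1/\varepsilon)$ and a randomized online algorithm such that, for every instance and every offline solution,
$$\mathbb E[\mathrm{ALG}]\le(2+\varepsilon)(F+R)+R'+KF_{\rm small}.$$
Here $F_{\rm small}$ is the opening cost of the facilities that serve fewer than $K$ requests.

So if all optimal clusters have at least $K$ requests, the ratio is $3+\varepsilon$ for arbitrary costs and $2+\varepsilon$ in the classical model. The constants 3 and 2 are optimal, since the lower bounds of [PT] and [KNR] use one large cluster. The size assumption cannot be dropped in the classical model:

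**Theorem 3.** In the classical model, every randomized online algorithm has ratio greater than $2.0001$, even for i.i.d. requests from a known distribution.

| Model | Previous bounds | All instances (new) | Large clusters (new) |
|---|---|---|---|
| Equal costs, prescribed sites | $[3,\ 3.2805]$ | **exactly 3** | **3** |
| Arbitrary costs | $[3,\ 4.2674]$ | $<3.82$ | **tends to 3** |
| Classical | $[2,\ 2.42]$ | $>2.0001$ | **tends to 2** |

**What is not proved.** I do not determine the exact all-instance ratio in the last two rows. The algorithm of Theorem 2 is not claimed to run in polynomial time. As in [HJ] and [PT], the algorithms use $n$. Unlike theirs, they are randomized.

**Ideas and credit.** Thresholds that grow with arrival time are due to [HJ]. Our first new ingredient is to apply such a threshold only to the excess over *three times* the distance to the nearest site. When that distance is zero, this gives essentially the opening rate $1/2$ of [KNR].

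The analysis of this rule alone gives about $3R+\frac{25}{8}F$. The bound on the $F$ term can be nearly tight only if the excesses within a cluster span many scales. In that case many requests have tiny excess, and their total can be estimated accurately from a sample. Our second ingredient is a repair step that uses such a sample. The same kind of step yields Theorem 2.

## 2. Preliminaries

The algorithm draws $n$ independent uniform numbers in $[0,1]$ and assigns the $i$th smallest to the $i$th arrival. The resulting *times* $t_u$ of the requests are independent and uniform. Acting "at time $t$" means acting just before serving the first later request. We ignore events of probability zero.

Fix an offline solution and partition the requests into its clusters. For a cluster $C$ with facility $c$, put $r_u=d(u,c)$ and $R_C=\sum_{u\in C}r_u$.

Given a finite family $(g_q)_{q\in Q}$ of nonnegative functions on requests, define
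$$\Gamma(S,V)=\sum_{u\in V}\max_{q\in S}g_q(u)\qquad(S\subseteq Q),$$
where an empty maximum is zero. The next lemma applies the standard exponential-moment bound for finite classes to each level set.

**Lemma 4 (validation).** Let $P$ be a finite set of requests, and suppose $0\le g_q\le\Delta_q$. Let $V$ contain each element of $P$ independently with probability $\pi$. If $\kappa,\lambda>0$ satisfy $\pi e^{\lambda\kappa}+(1-\pi)e^{-\lambda}\le1$, then
$$\mathbb E\max_{S\subseteq Q}\big[\kappa\Gamma(S,V)-\Gamma(S,P\setminus V)\big]\le\frac{\ln2}{\lambda}\sum_{q\in Q}\Delta_q .$$

*Proof.* For $\theta>0$, put
$$P_{S,\theta}=\{u\in P:\max_{q\in S}g_q(u)>\theta\},\qquad \xi_{S,\theta}=\kappa|P_{S,\theta}\cap V|-|P_{S,\theta}\setminus V|.$$
By independence, $\mathbb E e^{\lambda\xi_{S,\theta}}\le1$. The set $P_{S,\theta}$ depends only on $S\cap Q_\theta$, where $Q_\theta=\{q:\Delta_q>\theta\}$. Jensen's inequality therefore gives $\mathbb E\max_S\xi_{S,\theta}\le\lambda^{-1}\ln2^{|Q_\theta|}$. The bracket in the lemma equals $\int_0^\infty\xi_{S,\theta}\,d\theta$, so integrating over $\theta$ finishes the proof. ∎

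## 3. Equal costs: proof of Theorem 1

### 3.1 The algorithm

Scale the instance so that each facility costs $0.99$. Let $y(u)$ be a fixed nearest site to $u$, and put $a_u=d(u,y(u))\le r_u$. Set
$$\sigma=10^{-2},\qquad\zeta=10^{-4},\qquad\Delta=5\cdot10^{-7}.$$

**Base rule.** This rule keeps its own facility set and ignores the facilities opened by the repair step. Let $B_t$ be its set after all arrivals at times at most $t$. When $u$ arrives, let $D_u$ be its distance to the current base set, with $D_u=\infty$ if that set is empty. Open $y(u)$ if
$$D_u>3a_u+(2+\zeta)t_u. \tag{1}$$
In this case we call $u$ an *opener*.

**Repair step.** Put $b_u=d(u,B_\sigma)$ and $e_u=b_u-3a_u$.

1. Each request $q$ that arrives in $(\sigma,2\sigma]$ and has $0<e_q\le\Delta$ joins a set $Q$ independently with probability $2000e_q$. For $q\in Q$, define
$$g_q(u)=\min\{\Delta,\ (b_u-d(u,y(q)))^+\}.$$
2. Let $V$ be the set of arrivals in $(2\sigma,3\sigma]$. At time $3\sigma$, start with $S=\varnothing$. While adding some $q\in Q$ increases $90\,\Gamma(S,V)$ by at least $4/3$, add it to $S$. Then open $y(q)$ for every $q\in S$.

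Every request connects to its nearest open facility. The algorithm clearly runs in polynomial time.

### 3.2 Charges

Let $\ell_u$ be the connection cost of $u$. Put $\gamma_u=\max_{q\in S}g_q(u)$ if $t_u>3\sigma$, and $\gamma_u=0$ otherwise. Define the *charge*
$$\chi_u=\begin{cases}1+a_u&\text{if $u$ is an opener},\\ \ell_u+\gamma_u&\text{otherwise.}\end{cases}$$

Let $u$ be a non-opener. If $t_u\le\sigma$, then $\chi_u\le D_u$. If $t_u>\sigma$, the definition of $g_q$ gives
$$\chi_u\le\min\{b_u,\ D_u+\Delta\}. \tag{2}$$
Since $\Delta\le\zeta\sigma$, treating $t<\sigma$ and $t\ge\sigma$ separately shows that every non-opener satisfies
$$\chi_u\le d(u,B_t)+\zeta t\qquad\text{for all }t<t_u. \tag{3}$$

**Lemma 5.** For any random subset $S^*\subseteq Q$,
$$\mathbb E[\mathrm{ALG}]\le\mathbb E\sum_u\chi_u-\mathbb E\big[22.5\,\Gamma(S^*,V)-|S^*|/3\big].$$

*Proof.* Let $N$ be the number of openers. An opener has $\ell_u+\gamma_u\le a_u+\Delta$, so
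$$\mathrm{ALG}\le\sum_u\chi_u-(0.01-\Delta)N+|S|-\sum_u\gamma_u. \tag{4}$$

We first bound $\mathbb E|Q|$. Fix all times except $t_u$, and let $e$ be the value of $e_u$ in the run without $u$. Request $u$ can join $Q$ only if $0<e\le\Delta$, and it then joins with probability $2000\sigma e=20e$. In that case it is also an opener whenever $t_u<e/(2+\zeta)$. Hence $\mathbb E|Q|\le20(2+\zeta)\,\mathbb EN$.

Now condition on the history up to time $2\sigma$. Apply Lemma 4 to the remaining requests with $\pi=1/98$, $\kappa=90$ and $\lambda=1/700$. Its hypothesis holds because $e^{9/70}+97e^{-1/700}<98$. We obtain
$$\mathbb E\Big[90\,\Gamma(S,V)-\sum_u\gamma_u\Big]\le700(\ln2)\Delta\,\mathbb E|Q|\le0.0098\,\mathbb EN. \tag{5}$$

The greedy choice ensures $|S|\le\frac34\cdot90\,\Gamma(S,V)$. Its stopping condition and the submodularity of $\Gamma(\cdot,V)$ ensure $90\,\Gamma(S,V)\ge90\,\Gamma(S^*,V)-\frac43|S^*|$. Therefore
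$$90\,\Gamma(S,V)-|S|\ge22.5\,\Gamma(S^*,V)-|S^*|/3 .$$
Combining this with (4) and (5) proves the lemma. ∎

### 3.3 Deadlines

Fix a cluster $C$ and condition on the times of all requests outside $C$. Let $B_t^\circ$ be the base set in the run with all of $C$ deleted. The *deadline* of $u\in C$ is
$$\tau_u=\min\{t\in[0,1]:d(u,B^\circ_t)\le3a_u+(2+\zeta)t\},$$
with $\tau_u=1$ if there is no such $t$. Under our conditioning the deadlines are deterministic. Put
$$T=\min\{t_u:u\in C,\ t_u<\tau_u\},$$
with $T=\infty$ if this set is empty.

Non-openers do not change the base set. Hence $B_t=B_t^\circ$ for $t<T$, and if $T<\infty$, the request $p$ arriving at time $T$ is the first opener in $C$. Also
$$\Pr(T>t)=\prod_{v\in C}(1-\min\{\tau_v,t\})\le\exp\Big(-\sum_{v\in C}\min\{\tau_v,t\}\Big). \tag{6}$$

Split $C$ into the *active* set $A=\{u:\tau_u>T\}$ and the *expired* set $I=\{u:\tau_u<T\}$.

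For $\tau_u>t$, the density of the event $\{T=t,\ p=u\}$ is $\prod_{v\ne u}(1-\min\{\tau_v,t\})$. This is the same for all such $u$. We conclude:

- Given $T<\infty$, the request $p$ is uniform in $A$.
- Given $T$ and $p$, the other times in $C$ are independent, and $t_v$ is uniform on $[\min\{\tau_v,T\},1]$. This also holds when $T=\infty$, with no $p$.

An expired request $u$ arrives after $\tau_u$ and satisfies
$$d(u,B_{\tau_u})\le3a_u+(2+\zeta)\tau_u. \tag{7}$$
So it is not an opener. With $s=2+2\zeta$, inequality (3) gives
$$\chi_u-3r_u\le s\tau_u\qquad(u\in I). \tag{8}$$

### 3.4 Active requests

**Lemma 6.** $\ \mathbb E\sum_{u\in A}(\chi_u-3r_u)\le\frac98+\zeta$.

*Proof.* If $T=\infty$, then $A$ is empty. So condition on $T<\infty$ and on $p$. Put
$$m=|A|,\qquad z_u=r_u+a_u,\qquad\eta_u=r_u-a_u\ge0.$$
For $t>T$, define
$$\delta(t)=\min\{z_v+\zeta t_v:\ v\in A\text{ is an opener and }t_v<t\}.$$
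For $u,v\in C$ we have $d(u,y(v))\le r_u+z_v$. Thus every $u\in A\setminus\{p\}$ has $D_u\le r_u+\delta(t_u)$. If $u$ is not an opener, (3) also gives $\chi_u\le r_u+\delta(t_u)$.

Suppose instead that $v\in A\setminus\{p\}$ is an opener at time $t$. Put $w(t)=\delta(t)-z_v-\zeta t$. By (1),
$$w(t)+2\eta_v>2t. \tag{9}$$
Since $r_v+\delta(t)-a_v=w(t)+\zeta t+2r_v$, it follows that
$$\chi_v\le r_v+\delta(t)+1-\max\{w(t)^+,2t\}.$$
This opening also lowers $\delta$ by $w(t)^+$, which benefits each of the $M_v$ active requests arriving after $v$. Summing, we get
$$\sum_{u\in A\setminus\{p\}}\chi_u\le\sum_{v\in A\setminus\{p\}}(r_v+z_p+\zeta T+Y_v), \tag{10}$$
where $Y_v=0$ for non-openers, and for openers
$$Y_v=1-\max\{w(t_v)^+,2t_v\}-M_v\,w(t_v)^+.$$

We claim that
$$\mathbb E[Y_v\mid T,p]\le\eta_v+\frac{\mathbf 1\{z_v<z_p\}}{4(m-1)}. \tag{11}$$
Since $Y_v\le0$ when $t_v\ge1/2$, we may assume $T<1/2$. Fix all times except $t_v$, and let $t=t_v$ vary. Then $w(t)$ is determined by the run without $v$, and it is nonincreasing in $t$.

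Let $M$ be one plus the number of requests in $A\setminus\{p,v\}$ that arrive after time $1/2$. For $t<1/2$, we have $Y_v\le(1-Mw(t)^+)^+$, and $Y_v=0$ unless (9) holds.

The times in $(T,1/2)$ satisfying (9), if there are any, form an interval with endpoints $T$ and some $t^*$. Put $x=(t^*-\eta_v)^+$. By monotonicity and (9), $w(t)^+\ge2x$ throughout this interval. Splitting the interval at $\eta_v$ gives
$$\int_T^1Y_v\,dt\le(\min\{\eta_v,1\}-T)^++x(1-2Mx)^+\le(1-T)\eta_v+\frac{\mathbf 1\{z_v<z_p\}}{8M}.$$
The indicator is justified because $w(t)\le z_p-z_v$, so $x>0$ forces $z_v<z_p$.

The variable $M-1$ is binomial with parameters $m-2$ and $\rho=1/(2(1-T))$. Therefore
$$\mathbb E\frac1M=\frac{1-(1-\rho)^{m-1}}{(m-1)\rho}\le\frac{2(1-T)}{m-1}.$$
Dividing the integral by $1-T$ and taking expectations proves (11).

Now add $\chi_p=1+a_p\le1+r_p+\eta_p+z_p$ to (10), and average over the uniform choice of $p\in A$. The mean of $mz_p$ is $\sum_{u\in A}z_u$. The mean number of $v$ with $z_v<z_p$ is at most $(m-1)/2$. Since $r_u+\eta_u+z_u=3r_u$,
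$$\mathbb E\Big[\sum_{u\in A}(\chi_u-3r_u)\,\Big|\,T\Big]\le1+\frac18+\zeta mT.$$

Finally, let $\Sigma(t)=\Pr(T>t)$, a continuous function. By (6), $mT\le-\ln\Sigma(T)$. Hence $\mathbb E[mT;\,T<\infty]\le\int_0^1(-\ln x)\,dx=1$. ∎

### 3.5 An inequality for deadlines in a bounded range

**Lemma 7.** Let $0<t_0<1$ and $\tau_1,\dots,\tau_j\in[t_0,1]$. Put $H(t)=\sum_i\min\{\tau_i,t\}$. Then
$$\sum_i\tau_ie^{-H(\tau_i)}\le e^{-\beta},\qquad\text{where }\beta=\frac{4}{4+\ln(1/t_0)}.$$

*Proof.* We have $e^{-H(\tau_i)}=e^{-H(1)}+\int_{\tau_i}^1H'e^{-H}dt$. Also $\sum_{\tau_i\le t}\tau_i=H(t)-tH'(t)$ for almost all $t$. Hence
$$\sum_i\tau_ie^{-H(\tau_i)}=H(1)e^{-H(1)}+\int_0^1(H-tH')H'e^{-H}dt=1-e^{-H(1)}-\int_0^1t(H')^2e^{-H}dt.$$

Put $h=H(t_0)$. On $[0,t_0]$ we have $tH'=H$, so this interval contributes $1-(1+h)e^{-h}$ to the last integral.

On $[t_0,1]$, put $g=e^{-H/2}$, so that the integrand is $4t(g')^2$. By Cauchy–Schwarz,
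$$e^{-h}=\Big(g(1)+\int_{t_0}^1|g'|\,dt\Big)^2\le\frac1\beta\Big(e^{-H(1)}+\int_{t_0}^14t(g')^2dt\Big).$$
The sum is therefore at most $(1+h-\beta)e^{-h}\le e^{-\beta}$. ∎

From now on $t_0=2\cdot10^{-7}$. Then $\ln(1/t_0)<16$, so $e^{-\beta}<e^{-1/5}<0.82$. Also $(2+\zeta)t_0\le\Delta$.

### 3.6 Expired requests and the gain from repair

For each cluster $C$, define
$$I_0=\{u\in I:\tau_u\le t_0\},\qquad I_0'=\{u\in I_0:t_u>\sigma\},$$
$$x_u=(b_u-3r_u)^+,\qquad X_C=\sum_{u\in I_0'}x_u.$$
All of these are determined by the history up to time $\sigma$. For $u\in I_0'$, inequalities (2) and (7) give
$$\chi_u-3r_u\le x_u\le e_u^+\le(2+\zeta)\tau_u\le\Delta. \tag{12}$$

**Lemma 8.** There is a random $S^*\subseteq Q$ with
$$\mathbb E\big[22.5\,\Gamma(S^*,V)-|S^*|/3\big]\ge0.225\sum_C\mathbb E(X_C-1.54)^+.$$

*Proof.* In this proof, condition only on the history up to time $\sigma$. For each cluster with $X_C\ge1.54$, order $I_0'$ by increasing $r_u$. Put the first member that joins $Q$, if there is one, into $S^*$.

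If $q\in Q$ precedes $u$ in this order, then $d(u,y(q))\le r_u+2r_q\le3r_u$. By (12), $g_q(u)\ge x_u$.

Different requests behave independently. Each $v\in I_0'$ joins $Q$ with probability at least $20x_v$, and it lies in $V$ with probability at least $\sigma$. So the expected contribution of the requests in $I_0'$ to $\Gamma(S^*,V)$ is at least
$$\sigma\sum_{u\in I_0'}x_u\Big(1-\prod_{v\text{ before }u}(1-20x_v)\Big)\ge\sigma\Big(X_C-\frac1{20}\Big).$$
The last step uses the telescoping bound $\sum_u20x_u\prod_{v\text{ before }u}(1-20x_v)\le1$.

The cluster adds at most one element to $S^*$, and $0.225(X_C-0.05)-\frac13\ge0.225(X_C-1.54)$. Summing over the clusters proves the lemma. ∎

**Lemma 9.** For every cluster $C$,
$$\mathbb E\Big[\sum_{u\in I}(\chi_u-3r_u)-0.225(X_C-1.54)^+\Big]\le1.836.$$

*Proof.* Condition again on the times outside $C$. Put
$$Z=\sum_{u\in I_0}\tau_u,\qquad Z'=\sum_{u\in I_0'}\tau_u,\qquad\omega=\sum_{u\in C:\ \tau_u\le t_0}\tau_u.$$

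*Deadlines at most $t_0$.* The function $X\mapsto X-0.225(X-1.54)^+$ is increasing, and $X_C\le sZ'$. By (8), (12) and $s\ge2$,
$$\sum_{u\in I_0}(\chi_u-3r_u)-0.225(X_C-1.54)^+\le s\big[Z-0.225(Z'-0.77)^+\big].$$
The value $Z$ is determined by $T$, and $\mathbb E[Z'\mid T]\ge0.99Z$. By Jensen's inequality, the right side has expectation at most
$$s\,\mathbb E\big[Z-0.18(Z-0.78)^+\big].$$

We have $Z\le\omega$. We also have $\Pr(Z>x)\le e^{-x}$. To see this, sort the deadlines in increasing order and take the first one at which the partial sum exceeds $x$. The event $Z>x$ requires $T$ to exceed that deadline, and (6) bounds this probability by $e^{-x}$. The expectation above is therefore at most
$$s\int_0^\omega\big(1-0.18\cdot\mathbf 1\{x>0.78\}\big)e^{-x}dx. \tag{13}$$

*Deadlines above $t_0$.* Define $H$ as in Lemma 7 using only these deadlines. By (6), such a request is expired with probability at most $e^{-\omega-H(\tau_u)}$. By (8) and Lemma 7, these requests contribute at most
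$$0.82\,s\,e^{-\omega}=s\int_\omega^\infty(1-0.18)e^{-x}dx. \tag{14}$$

The sum of (13) and (14) is at most $s(1-0.18e^{-0.78})<2.0002\cdot0.9175<1.836$. ∎

**Proof of Theorem 1.** Take the offline solution to be optimal. Lemmas 5, 6, 8 and 9 give
$$\mathbb E[\mathrm{ALG}]\le\sum_C(3R_C+1.1251+1.836)\le\sum_C3(R_C+0.99)=3\,\mathrm{OPT}.$$
The lower bound of [PT] quoted in Section 1 shows that no smaller ratio is possible. ∎

## 4. Arbitrary costs: proof of Theorem 2

### 4.1 A base rule with small opening cost

We use the penalized-distance rule of [PT], with continuous times and no truncation. For $\mu\in(0,1]$, put
$$G_u(t)=\min_y\{d(u,y)+tf_y/\mu\}.$$
When $u$ arrives, open a minimizer for $G_u(t_u)$ if the distance from $u$ to the base set exceeds $G_u(t_u)$. As before, $B_t$ denotes the base set.

In this section, $D_u$ is the distance from $u$ to the base set *after* its own step. Thus $D_u\le G_u(t_u)$. The function $G_u$ is increasing, concave and piecewise linear. For almost all $t$, the minimizer costs $\mu G_u'(t)$. Also $|G_u(t)-G_v(t)|\le d(u,v)$.

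Fix a cluster $C$ with $k$ requests and facility cost $f$. Now let $p$ be its first request, $T=t_p$, and $\varphi$ the opening cost that the base rule pays at $p$. The request $p$ is uniform in $C$ and independent of $T$, which has density $k(1-t)^{k-1}$. Comparison with the cluster's facility, and the triangle inequality, give
$$D_p\le r_p+\frac T\mu(f-\varphi),\qquad\mathbb E\sum_{u\in C}d(u,p)\le\frac{2(k-1)}kR_C. \tag{15}$$

**Lemma 10.** We have $\mathbb E(\varphi-f)^+\le\mu R_C$. The expected base opening cost of the requests in $C\setminus\{p\}$ is at most $2\mu R_C$.

*Proof.* The density of $T$ is at most $k$. By concavity of $G_p$,
$$\mathbb E[(\varphi-f)^+\mid p]\le k\int_0^1(\mu G_p'-f)^+dt=k\max_{t\in[0,1]}\big[\mu G_p(t)-ft-\mu G_p(0)\big]\le k\mu r_p.$$
Averaging over $p$ proves the first claim.

For the second, assume $k\ge2$. A later request $v$ opens at time $t$ only if $G_v(t)<G_p(T)+d(p,v)$. The right side is at least $G_v(T)$. Integrating $\mu G_v'$ over these times bounds the expected opening cost of $v$, given $p$ and $T$, by
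$$\frac{\mu}{1-T}\big(G_p(T)-G_v(T)+d(p,v)\big).$$
When we sum over $v$ and average over $p$, the $G$ terms cancel. Now use (15) and $\mathbb E[1/(1-T)]=k/(k-1)$. ∎

This cancellation already improves the main bound of [PT].

**Corollary 11.** With $\mu=0.272$, the base rule is $3.82$-competitive for arbitrary costs.

*Proof.* Each $u\in C$ pays at most $d(u,p)+D_p$ to connect. As in the first-point certificate of [PT], (15) implies
$$\varphi+kD_p\le kr_p+(\varphi-f)^++f\max\{1,kT/\mu\}.$$
Since $\Pr(kT/\mu>x)\le e^{-\mu x}$, the maximum has mean at most $1+e^{-\mu}/\mu$. By (15) and Lemma 10,
$$\mathbb E[\mathrm{ALG}]\le(1+e^{-\mu}/\mu)F+(3+3\mu)R.$$
At $\mu=0.272$, both coefficients are below $3.82$. ∎

### 4.2 Validated upgrades

For Theorem 2, set
$$\mu=\varepsilon/8,\quad\pi=\mu^2,\quad\alpha=\pi^4,\quad J=\lceil1/\pi\rceil,\quad\kappa=(1-3\pi)/\pi .$$
Run the base rule throughout, again ignoring all other facilities. Put $b_u=\min\{d(u,B_\alpha),G_u(1)\}$. This bounds the connection cost of any request arriving after time $\alpha$.

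1. For every request $v$ arriving by time $\alpha$ and every $j\in\{1,\dots,J\}$, take a cheapest site $y$ within distance $jD_v/J$ of $v$, if one exists. Create a *proposal* $q=(v,j)$ with site $y$, cost $f_y$ and gain function
$$g_q(u)=\min\{D_v,\ (b_u-d(u,y))^+\}.$$
2. Let $V$ be the set of arrivals in $(\alpha,\alpha+\pi(1-\alpha)]$. At the end of this interval, choose a set $S$ of proposals maximizing $\kappa\Gamma(S,V)-f(S)$, where $f(S)$ is their total cost. Open their sites.

Every request connects to its nearest open facility. Put $\Lambda=3R+F/\mu$. We bound the costs in four parts.

**Base openings.** By Lemma 10, these cost at most $F+3\mu R$ in expectation.

**Early connections.** Let $E_0=\sum_{t_u\le\alpha}D_u$. For $u\in C$, (15) gives $D_u\le r_u+2r_p+Tf/\mu$. The order within $C$ is independent of its sorted times, so the first two terms contribute $3\alpha R_C$ in expectation. Since $T$ is nondecreasing in $t_u$,
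$$\mathbb E[T\,\mathbf 1\{t_u\le\alpha\}]\le\alpha\,\mathbb ET\le\alpha/k.$$
Hence $\mathbb EE_0\le\alpha\Lambda\le\pi\Lambda$.

**Validation error.** Condition on the history up to time $\alpha$, and let $P$ be the set of remaining requests. Their connection costs and the upgrade costs total at most
$$\sum_{u\in P}b_u-\Gamma(S,P\setminus V)+f(S).$$
Lemma 4 applies with $\lambda=\pi^2$. Indeed, $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\pi e^{\lambda\kappa}+(1-\pi)e^{-\lambda}\le1+\lambda(-2\pi+\pi+\pi^2)\le1 .$$
The caps $D_v$ of the proposals sum to at most $JE_0$. By the optimality of $S$, for every $S^*$ determined by the history, the conditional expected total is at most
$$\sum_{u\in P}b_u-(1-3\pi)\Gamma(S^*,P)+f(S^*)+JE_0/\pi^2. \tag{16}$$
The last term has expectation at most $J\alpha\Lambda/\pi^2\le2\pi\Lambda$.

**The comparison set.** Consider a cluster with $T\le\alpha$. Each $u\in C$ then has $b_u\le d(u,p)+D_p$.

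- If $D_p\le a'_p$, select no proposal for this cluster, and write $g=0$.
- Otherwise put $(p,j)$ into $S^*$, where $j=\max\{1,\lceil Ja'_p/D_p\rceil\}$, and write $g$ for its gain function. Its site costs at most $f$ and lies within distance $a'_p+\pi D_p$ of $p$.

In both cases, $b_u-g(u)\le d(u,p)+a'_p+\pi D_p$ and $g(u)\le D_p$. Therefore
$$b_u-(1-3\pi)g(u)\le d(u,p)+a'_p+4\pi D_p .$$
For a cluster with $T>\alpha$, select nothing and use $b_u\le r_u+f/\mu$.

Recall that $p$ is uniform and independent of $T$. Also $\mathbb E[kD_p]\le R_C+f/\mu$ and $\Pr(T>\alpha)\le e^{-\alpha k}$. So the first three terms of (16) have total expectation at most
$$F+2R+R'+4\pi\Lambda+\sum_C|C|e^{-\alpha|C|}f_C/\mu,$$
where $f_C$ is the cost of the facility of $C$.

**Conclusion.** Adding the four parts gives
$$\mathbb E[\mathrm{ALG}]\le(2+7\mu)F+(2+3\mu+21\mu^2)R+R'+\sum_C|C|e^{-\alpha|C|}f_C/\mu .$$
Take $K=2\mu^{-18}$. For $k\ge K$, we have $ke^{-\alpha k}/\mu\le2/(\alpha^2k\mu)\le\mu$. For every $k$, we have $ke^{-\alpha k}/\mu\le1/(\alpha\mu)\le K$. Since $8\mu=\varepsilon$ and $3\mu+21\mu^2\le\varepsilon$, Theorem 2 follows. ∎

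## 5. The classical model: proof of Theorem 3

We add a second level to the hidden-center construction of [KNR], and count savings per opened facility as in [PT]. The offline solution will exploit random fluctuations in group sizes, which an online algorithm cannot predict.

**The instance.** Let $n=2m$, and let every facility cost 4. Take $m$ groups of $n^2$ *locations* each. Distinct locations are at distance 1 within a group and at distance 2 across groups. For each nonempty set $L$ of at most $n$ locations, add:

- a point $c_L$ at distance 1 from the locations in $L$ and 2 from all other locations;
- if $L$ lies within one group, a point $c'_L$ at distance $1/2$ from the locations in $L$, 1 from the rest of that group, and 2 from all other locations.

Each of these distance vectors $h$ satisfies
$$|h(x)-h(x')|\le d(x,x')\le h(x)+h(x')$$
for all locations $x,x'$. Represent each location $x$ by the vector $d(x,\cdot)$ and each added point by its vector $h$. The $\ell_\infty$ distance then defines a finite metric with all the stated distances. Every point of this metric is a site. The $n$ requests are independent uniform locations.

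**Online cost.** Say that facility $y$ *saves* $2-d(x,y)\ge0$ on request $x$. The connection cost of a request is at least 2 minus the total saving of the facilities open when it is served.

A facility saves at most 2 on the request at which it is opened. Its saving on any request is at most the indicator of one group plus the indicator of a set of at most $n$ locations. Future requests are independent of the decision to open it. So its expected total saving on them is at most
$$(n-1)\Big(\frac1m+\frac{n}{mn^2}\Big)<2.$$
Each opening costs 4 and saves at most 4 in expectation. Hence $\mathbb E[\mathrm{ALG}]\ge2n$.

**Offline cost.** Open $c_L$, where $L$ is the set of all requested locations. This solution costs $4+n$. For each group that receives $k>8$ requests, also open the point $c'_{L'}$ for its requested locations $L'$. This reduces the cost by $(k-8)/2$.

As $m\to\infty$, the number $k$ of requests in a group converges in distribution to a Poisson variable with mean 2. Therefore
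$$\liminf_{m\to\infty}\mathbb E(k-8)^+\ge e^{-2}\Big(\frac{2^9}{9!}+2\cdot\frac{2^{10}}{10!}\Big)>2.6\cdot10^{-4}.$$
For all large $m$,
$$\mathbb E[\mathrm{OPT}]\le4+n-\frac n4\,\mathbb E(k-8)^+\le(1-6\cdot10^{-5})\,n.$$
Thus $\mathbb E[\mathrm{ALG}]\ge2.00012\,\mathbb E[\mathrm{OPT}]$.

Conditional on the multiset of requests, their order is uniformly random. So some fixed multiset has random-order ratio at least $2.00012$. ∎
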